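\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2em}

\def\A{\mathbf A}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\N{\mathbb N}
\def\L{\mathcal L}
\def\P{\mathbf P}
\def\T{\mathbf T}
\def\Fl{\mathcal F}
\def\U{U_q(\mathfrak{sl}_2)}
\def\Lo{\mathsf L}
\def\Ra{\mathsf R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
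\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Grassmann graphs, flags and bilinear forms]{The Terwilliger algebras of Grassmann graphs with respect to flags and the Terwilliger algebras of bilinear forms graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huang used a covering of $\U\otimes\U$ to decompose the Terwilliger algebra of the Grassmann graph $J_q(D,k)$ with respect to a vertex. We replace the vertex by an arbitrary flag of subspaces. For every flag and every $k$ we find the irreducible modules, their multiplicities, all isomorphisms among them, and hence the Wedderburn decomposition. The proof also gives the extension to general flags that Watanabe conjectured. We then take two complementary base subspaces. This leads to the Terwilliger algebra of the bilinear forms graph, whose structure was asked for by van Dam, Koolen and Tanaka. We determine all its irreducible modules, thin or not, with explicit matrices. They are classified by an integer and a finite set of powers of the field size.
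\end{abstract}
\maketitle
\allowdisplaybreaks

\section{Introduction}

We use the following notation. Let $\F$ be a finite field, and put $Q=|\F|$, $q=\sqrt Q$ and $[n]_q=(q^n-q^{-n})/(q-q^{-1})$. Let $\Omega$ be a $D$-dimensional vector space over $\F$. We write $\L(\Omega)$ for the set of its subspaces and $\L_k(\Omega)$ for those of dimension $k$. The symbol $x'\lessdot x$ means that $x'$ is a hyperplane of $x$. We put $\gb{n}{j}=|\L_j(\F^n)|$, which is zero unless $0\le j\le n$. For a finite set $X$, the space $\C^X$ has $X$ as an orthonormal basis, and $\dagger$ denotes the adjoint. We let $\N=\{0,1,2,\ldots\}$. Vectors in $\N^N$ are compared coordinatewise, $\epsilon_r$ is the $r$th unit vector, and $|p|$ is the sum of the coordinates of $p$.

The Grassmann graph $J_q(D,k)$ has vertex set $\L_k(\Omega)$, with $x,x'$ adjacent when $x\cap x'\lessdot x$. Its Terwilliger algebra \cite{Ter} with respect to a vertex is generated by the adjacency operator and the projections onto the spheres about that vertex. This algebra was studied in \cite{Ter,LIW,Huang}. The main result of Huang \cite[Section 16]{Huang} gives its irreducible modules, their multiplicities and its Wedderburn decomposition.

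The spheres about a vertex are the orbits of a maximal parabolic subgroup. It is natural to allow any parabolic subgroup, that is, to replace the vertex by a flag. The companion algebra on the whole lattice $\L(\Omega)$ is understood for one subspace \cite{Dunkl,Wat1}, for a subspace inside a hyperplane \cite{TW}, and for a full flag \cite{Wat2}. In the introduction of \cite{Wat2}, Watanabe conjectured that similar results hold for every flag. On the graph itself, the flag formed by a vertex and one of its hyperplanes gives the generalized Terwilliger algebra whose primary module was studied by Lee \cite{Lee}.

Our first main result, Theorem \ref{thm:T}, extends Huang's theorem to all flags. An obstacle in \cite{Huang} is that the natural map from $\C^{\L(\Omega)}$ to $\C^{\L(Z)}\otimes\C^{\L(\Omega/Z)}$, for a subspace $Z$, is not injective. In Section \ref{s:subspace} we replace it by an isomorphism of $\U$-modules
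$$
\C^{\L(\Omega)}\cong\bigoplus_{\varphi\in\Hom(Z,\Omega/Z)}\C^{\L(\ker\varphi)}\otimes\C^{\L(\coker\varphi)}.
$$
The coordinates and the Fourier analysis behind it go back to Dunkl \cite{Dunkl}. The case where $Z$ is a hyperplane is due to Srinivasan \cite{Sri} and was used in \cite{TW}. In Section \ref{s:flag} we iterate the isomorphism along a flag and obtain the results conjectured by Watanabe. In Section \ref{s:T} we restrict to $\L_k(\Omega)$ and solve the isomorphism problem. Isomorphisms between differently labelled modules occur only in dimension one, or when $k=D/2$ and exactly two tensor factors are nontrivial.

One may go on to base subspaces that are not nested. For a complementary pair, the resulting algebra has the Terwilliger algebra of a bilinear forms graph inside one of its corners. Determining the latter is part of an open problem in \cite[Section 18.10]{DKT}. Its modules with endpoint one were found by Hobart and Ito \cite{HI}; see also \cite{TWi}. Ito and Terwilliger \cite{IT} constructed an action of the $q$-tetrahedron algebra on its standard module. Our second main result, Theorem \ref{thm:bil}, determines this algebra completely. In Section \ref{s:bil} we split its standard module under the stabilizer of a vertex. In Section \ref{s:irr} we show that the pieces are irreducible, compute their matrices and classify them. We do not determine the whole algebra attached to two non-nested subspaces.

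\section{The decomposition of the $\U$-module $\C^{\L(\Omega)}$ along a subspace}\label{s:subspace}

The algebra $\U$ has generators $E,F,K^{\pm1}$ and relations $KE=q^2EK$, $KF=q^{-2}FK$ and $EF-FE=(K-K^{-1})/(q-q^{-1})$. All our $\U$-modules have an inner product for which $F=E^\dagger$ and $K$ is positive definite. On a tensor product of two such modules, $E,F,K$ act as
\begin{equation}\label{e:Delta}
E\otimes K^{-1/2}+K^{1/2}\otimes E,\qquad F\otimes K^{-1/2}+K^{1/2}\otimes F,\qquad K\otimes K.
\end{equation}
For $n\in\N$ the irreducible module $L_n$ has an orthonormal basis $v_0,\ldots,v_n$ with $Kv_i=q^{n-2i}v_i$ and $Fv_i=\sqrt{[i+1]_q[n-i]_q}\,v_{i+1}$.

Define $\Lo x=\sum_{x'\lessdot x}x'$ and $\Ra=\Lo^\dagger$ on $\C^{\L(\Omega)}$. It is well known (see \cite[Section 11]{Huang}) that
$$
E=q^{(1-D)/2}\Lo,\qquad F=q^{(1-D)/2}\Ra,\qquad Kx=q^{D-2\dim x}x
$$
make $\C^{\L(\Omega)}$ a $\U$-module.

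\begin{lem}\label{lem:one}
The module $\C^{\L(\Omega)}$ is an orthogonal direct sum of $\gb Dj-\gb D{j-1}$ copies of $L_{D-2j}$ for $0\le j\le D/2$. In each copy, $v_i\in\C^{\L_{j+i}(\Omega)}$.
\end{lem}
\begin{proof}
Since $F=E^\dagger$ and $K$ is positive definite, the module is an orthogonal direct sum of modules $L_n$. Now compare the eigenspaces of $K$.
\end{proof}

Fix $Z\in\L(\Omega)$ and identify $\Omega/Z$ with a complement of $Z$. Following \cite[Section 4]{Dunkl}, we identify $x\in\L(\Omega)$ with the triple $(z,y,\tau)$, where $z=x\cap Z$, $y=(x+Z)/Z$, and $\tau\in\Hom(y,Z/z)$ is the map whose graph is $x/z$. Every such triple occurs exactly once. Fix a nontrivial additive character $\psi$ of $\F$.

\begin{defn}
Let $\varphi\in\Hom(Z,\Omega/Z)$, and let $z\subseteq\ker\varphi$ and $\im\varphi\subseteq y\subseteq\Omega/Z$ be subspaces. Regard $\varphi$ as a map $Z/z\to y$ and define
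$$
[z,y]_\varphi=q^{-\dim y\,\dim(Z/z)}\sum_{\tau\in\Hom(y,Z/z)}\psi(\tr\varphi\tau)\,(z,y,\tau).
$$
\end{defn}

\begin{thm}\label{thm:split}
The assignment $z\otimes(y/\im\varphi)\mapsto[z,y]_\varphi$ is an isometric isomorphism of $\U$-modules
$$
\bigoplus_{\varphi\in\Hom(Z,\Omega/Z)}\C^{\L(\ker\varphi)}\otimes\C^{\L(\coker\varphi)}\longrightarrow\C^{\L(\Omega)}.
$$
\end{thm}
\begin{proof}
For fixed $z,y$ the admissible maps $\varphi$ form the space $\Hom(Z/z,y)$, which is dual to $\Hom(y,Z/z)$ under the trace. By the orthogonality of characters, the vectors $[z,y]_\varphi$ form an orthonormal basis of $\C^{\L(\Omega)}$.

The hyperplanes of $(z,y,\tau)$ are of two kinds. The first kind is $(z',y,\tau')$, where $z'\lessdot z$ and $\tau'$ lifts $\tau$. For these $\tr\varphi\tau'=\tr\varphi\tau$. The second kind is $(z,y',\tau|_{y'})$, where $y'\lessdot y$. Given $\tau'\in\Hom(y',Z/z)$, the sum of $\psi(\tr\varphi\tau)$ over its extensions $\tau$ to $y$ equals $Q^{\dim(Z/z)}\psi(\tr\varphi\tau')$ if $\im\varphi\subseteq y'$, and zero otherwise. Therefore
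$$
\Lo[z,y]_\varphi=q^{\dim y}\sum_{z'\lessdot z}[z',y]_\varphi+q^{\dim(Z/z)}\sum_{\im\varphi\subseteq y'\lessdot y}[z,y']_\varphi.
$$
Put $h=\rk\varphi$. Then $D=\dim\ker\varphi+\dim\coker\varphi+2h$, $\dim y=h+\dim(y/\im\varphi)$ and $\dim(Z/z)=h+\dim\ker\varphi-\dim z$. Substituting these shows that $E$ and $K$ act as in (\ref{e:Delta}). Taking adjoints gives the action of $F$.
\end{proof}

\section{The decomposition of $\C^{\L(\Omega)}$ along a flag}\label{s:flag}

Fix a flag $\Fl$, say $0=x_0\subset x_1\subset\cdots\subset x_N=\Omega$, and put $D_r=\dim(x_r/x_{r-1})$. The {\it position} of $x\in\L(\Omega)$ is the vector $p\in\N^N$ with $p_r=\dim(x\cap x_r)-\dim(x\cap x_{r-1})$. Let $E_p^*$ be the orthogonal projection onto the span of the subspaces with position $p$.

\begin{defn}\label{defn:P}
Let $l,u\in\N^N$ satisfy $l_r\le u_r\le D_r$ for all $r$. Put
$$
n_r=u_r-l_r,\qquad t_r=\sum_{s\le r}(l_s+u_s),\qquad h_r=\dim x_r-t_r.
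$$
Let $\P$ be the set of pairs $(l,u)$ such that all $h_r\ge0$ and $h_N=0$. For $(l,u)\in\P$ we define the following.
\begin{enumerate}
\item $V(l,u)=L_{n_1}\otimes\cdots\otimes L_{n_N}$. It has the orthonormal basis $w_p=v_{p_1-l_1}\otimes\cdots\otimes v_{p_N-l_N}$, $l\le p\le u$, and we set $E^*_{p'}w_p=\delta_{p,p'}w_p$.
\item $m(l,u)=m_1m_2\cdots m_N$, where
$$
m_r=\sum_{j}\left(\gb{n_r+2j}{j}-\gb{n_r+2j}{j-1}\right)\gb{h_r}{o}\gb{D_r}{c}Q^{(h_{r-1}-c)(D_r-c)}\prod_{i=0}^{o-1}(Q^{D_r-c}-Q^i).
$$
Here $0\le j\le\min\{l_r,D_r-u_r\}$, $c=l_r-j$ and $o=D_r-u_r-j$.
\end{enumerate}
\end{defn}

Note that $h_r=h_{r-1}-c+o$. For the largest $j$ we have $c=0$ or $o=0$, so $o\le h_r$ and that term is positive. Hence $m(l,u)>0$.

\begin{thm}\label{thm:flag}
There is an isometric isomorphism
$$
\C^{\L(\Omega)}\cong\bigoplus_{(l,u)\in\P}m(l,u)\cdot V(l,u)
$$
that commutes with $\U$ and with all $E_p^*$. Moreover $\Ra w_p=\sum_r\sqrt{\gamma_r(p)}\,w_{p+\epsilon_r}$ on $V(l,u)$, where
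\begin{equation}\label{e:gamma}
\gamma_r(p)=Q^{\,t_{r-1}+l_r-\sum_{s<r}p_s+\sum_{s>r}p_s}\,\frac{(Q^{p_r-l_r+1}-1)(Q^{u_r-p_r}-1)}{(Q-1)^2}.
\end{equation}
\end{thm}
\begin{proof}
For $h\in\N$ consider the $\U$-module $M_h(\Fl)=\bigoplus_{S\in\L_h(\Omega)}\C^{\L(\Omega/S)}$, and give its basis element $x/S$ the position of $x$. We show by induction on $N$ that $M_h(\Fl)$ has the stated decomposition when $h_r$ is redefined as $h+\dim x_r-t_r$. The theorem is the case $h=0$. If $N=0$, then $M_0(\Fl)=L_0$ and $M_h(\Fl)=0$ for $h>0$, as required.

Let $N\ge1$, and let $\bar\Fl$ be the induced flag of $\bar\Omega=\Omega/x_1$. For $S\in\L_h(\Omega)$ put $c=\dim(S\cap x_1)$ and $\bar S=(S+x_1)/x_1$. Apply Theorem \ref{thm:split} to the subspace $Z=(x_1+S)/S$ of $\Omega/S$. It has dimension $D_1-c$, and the quotient is $\bar\Omega/\bar S$. A map $\varphi$ of rank $o$ has image $S'/\bar S$ for some $S'\in\L_{h-c+o}(\bar\Omega)$. It contributes the summand
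$$
\C^{\L(\ker\varphi)}\otimes\C^{\L(\bar\Omega/S')},\qquad\dim\ker\varphi=D_1-c-o.
$$
If $x/S$ occurs in $[z,y]_\varphi$, then $(x+x_1)/x_1$ is the preimage of $y$ in $\bar\Omega$. By the modular law, the position of $x$ is $c+\dim z$ followed by the position of this preimage with respect to $\bar\Fl$.

Fix $c,o,S'$ and count the pairs $(S,\varphi)$. There are $\gb{h-c+o}{o}$ choices of $\bar S\subseteq S'$. By the triple coordinates, each comes from $\gb{D_1}{c}Q^{(h-c)(D_1-c)}$ subspaces $S$. For each $S$ there are $\prod_{i<o}(Q^{D_1-c}-Q^i)$ surjections $\varphi:Z\to S'/\bar S$. The product of these three numbers does not depend on $S'$. So $M_h(\Fl)$ is the sum, over $c$ and $o$, of that many copies of $\C^{\L(\F^{D_1-c-o})}\otimes M_{h-c+o}(\bar\Fl)$. Decompose the first factor by Lemma \ref{lem:one}. On a copy of $L_{D_1-c-o-2j}$ the first coordinate of the position runs from $l_1=c+j$ to $u_1=D_1-o-j$, and then $h-c+o=h_1$. Collecting the terms with given $l_1,u_1$ produces the factor $m_1$. The induction hypothesis applied to $M_{h_1}(\bar\Fl)$ completes the decomposition.

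Finally, $\Ra=q^{(D-1)/2}F$ and (\ref{e:Delta}) give
$$
\gamma_r(p)=q^{D-1}[p_r-l_r+1]_q[u_r-p_r]_q\prod_{s<r}q^{l_s+u_s-2p_s}\prod_{s>r}q^{2p_s-l_s-u_s}.
$$
Since $D=t_N$, this equals (\ref{e:gamma}).
\end{proof}

\begin{cor}\label{cor:Wat}
Let $\mathcal H(\Fl)$ be the algebra generated by $\Lo$, $\Ra$ and all $E_p^*$. Then the following statements hold:
\begin{enumerate}
\item The modules $V(l,u)$ are irreducible and mutually non-isomorphic, and $\mathcal H(\Fl)\cong\bigoplus_{(l,u)\in\P}\End(V(l,u))$.
\item Let $z_1,\ldots,z_N\in\C^\times$ satisfy $z_r/z_s\notin q^{\mathbb Z}$ for $r\ne s$. There is an algebra homomorphism $U_q(\widehat{\mathfrak{sl}}_2)\to\mathcal H(\Fl)$ under which each $V(l,u)$ is the irreducible tensor product of the evaluation modules $L_{n_r}(z_r)$.
\end{enumerate}
\end{cor}
\begin{proof}
(i): A submodule of $V(l,u)$ is spanned by some of the $w_p$, and $\gamma_r(p)>0$ whenever $p_r<u_r$. So $V(l,u)$ is irreducible. The set of its positions determines $(l,u)$.

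(ii): By (i), any actions on the spaces $V(l,u)$ define a homomorphism into $\mathcal H(\Fl)$. A tensor product of evaluation modules is irreducible when their $q$-strings are in general position \cite{CP}, and the hypothesis on the $z_r$ ensures this.
\end{proof}

Theorem \ref{thm:flag} and Corollary \ref{cor:Wat} carry the classification, the multiplicities and the quantum affine action of \cite{Wat1,Wat2} over to all flags.

\section{The Terwilliger algebra of $J_q(D,k)$ with respect to a flag}\label{s:T}

The adjacency operator of $J_q(D,k)$ is the restriction $\A$ of $\Ra\Lo-\gb k1$ to $\C^{\L_k(\Omega)}$.

\begin{defn}
Let $\T_k(\Fl)$ be the subalgebra of $\End(\C^{\L_k(\Omega)})$ generated by $\A$ and the $E_p^*$ with $|p|=k$.
\end{defn}

Passing to annihilators in the dual space identifies $\T_k(\Fl)$ with the algebra $\T_{D-k}$ of the dual flag. We therefore assume that $k\le D/2$.

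Let $\P(k)$ be the set of $(l,u)\in\P$ with $|l|\le k$. For such a pair $|u|=D-|l|\ge k$. Let $V_k(l,u)$ be the span of the $w_p\in V(l,u)$ with $|p|=k$. By Theorem \ref{thm:flag},
\begin{equation}\label{e:level}
\C^{\L_k(\Omega)}\cong\bigoplus_{(l,u)\in\P(k)}m(l,u)\cdot V_k(l,u)
\end{equation}
as $\T_k(\Fl)$-modules. The diagonal entry of $\Ra\Lo$ at $w_p$ is $\sum_r\gamma_r(p-\epsilon_r)$. For $r\ne s$, its entry between $w_{p+\epsilon_r}$ and $w_{p+\epsilon_s}$ is $\sqrt{\gamma_r(p)\gamma_s(p)}>0$. All other entries vanish. Call an index $r$ {\it active} if $l_r<u_r$.

\begin{lem}\label{lem:level}
Suppose that $(l,u)\in\P(k)$. Then the following statements hold:
\begin{enumerate}
\item The $\T_k(\Fl)$-module $V_k(l,u)$ is irreducible.
\item The largest eigenvalue of $\Ra\Lo$ on $V_k(l,u)$ is $q^{D-1}[k-|l|]_q[D-k-|l|+1]_q$. It is strictly decreasing in $|l|$.
\item If $|l|<k$ and $I$ is a set of two or three active indices, then some $p$ with $|p|=k-1$ satisfies $l\le p\le u-\sum_{r\in I}\epsilon_r$.
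\item $\dim V_k(l,u)=1$ if and only if $|l|=k$ or at most one index is active.
\end{enumerate}
\end{lem}
\begin{proof}
(i): A submodule is spanned by some of the $w_p$. Given distinct positions $p,p'$ of $V_k(l,u)$, choose $r,s$ with $p_r>p'_r$ and $p_s<p_s'$. Then $p-\epsilon_r+\epsilon_s$ is closer to $p'$ and is joined to $p$ by a nonzero entry.

(ii): The $\U$-module $V(l,u)$ is a sum of modules $L_{D-2j}$ with $j\ge|l|$, and $j=|l|$ occurs. On the vector $v_{k-j}$ of $L_{D-2j}$, the operator $FE$ acts as $[k-j]_q[D-k-j+1]_q$.

(iii): We need $k-1\le|u|-|I|$. We have $|u|=D-|l|\ge k+1$. Equality forces $|u|-|l|=2$, and then $|I|=2$.

(iv): Sufficiency is clear, and necessity follows from (iii).
\end{proof}

\begin{defn}\label{defn:sim}
For $(l,u),(l',u')\in\P(k)$ write $(l,u)\sim(l',u')$ if the pairs are equal or one of the following holds:
\begin{enumerate}
\item[(a)] $V_k(l,u)$ and $V_k(l',u')$ are one-dimensional with the same position, and $|l|=|l'|$.
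\item[(b)] $k=D/2$, the pair $(l,u)$ has exactly two active indices, $l'+u'=l+u$, and $u'-l'$ is obtained from $u-l$ by interchanging its two nonzero coordinates.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:iso}
The $\T_k(\Fl)$-modules $V_k(l,u)$ and $V_k(l',u')$ are isomorphic if and only if $(l,u)\sim(l',u')$.
\end{prop}
\begin{proof}
We use primes for the data of $(l',u')$. An isomorphism sends each $w_p$ to a multiple of $w_p'$. The two matrices of $\Ra\Lo$ are symmetric with nonnegative entries. Hence the modules are isomorphic exactly when they have the same positions and the same matrix. By Lemma \ref{lem:level}(ii) this forces $|l|=|l'|$, and in dimension one it is equivalent to (a).

Suppose that the modules are isomorphic, have dimension at least two, and come from distinct pairs. By Lemma \ref{lem:level}(iii), (iv), an index $r$ is active exactly when $p_r$ is not constant on the positions. So the pairs have the same active indices and agree at the other indices. For active $r\ne s$ and $p$ as in Lemma \ref{lem:level}(iii) we have
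\begin{equation}\label{e:pair}
\gamma_r(p)\gamma_s(p)=\gamma'_r(p)\gamma'_s(p).
\end{equation}
Put $\alpha_r=t_{r-1}+l_r$. The fraction in (\ref{e:gamma}) is then an integer prime to $Q$, so (\ref{e:pair}) gives
\begin{equation}\label{e:alpha}
\alpha_r+\alpha_s=\alpha_r'+\alpha_s'.
\end{equation}

Assume first that at least three indices are active. Given an active $r$, apply Lemma \ref{lem:level}(iii) to three active indices including $r$. The three equations (\ref{e:pair}) give $\gamma_r(p)=\gamma'_r(p)$. Hence $\alpha_r=\alpha'_r$, and the numerators in (\ref{e:gamma}) agree. For $1\le i\le n$ we have
$$
Q^n-1\le(Q^i-1)(Q^{n+1-i}-1)<Q^{n+1}-1,
$$
so $n_r=n_r'$. Thus $t_{r-1}=t'_{r-1}$ implies $(l_r,u_r)=(l_r',u_r')$. By induction on $r$ the pairs are equal, a contradiction.

So exactly two indices $r<s$ are active. We know that $l_r+l_s=l_r'+l_s'$, and (\ref{e:alpha}) says that $2l_r+u_r+l_s=2l'_r+u'_r+l'_s$. Together with $t_N=t_N'$ this gives
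$$
(l_r',u_r',l_s',u_s')=(l_r+\delta,u_r-\delta,l_s-\delta,u_s+\delta)\qquad\hbox{for some $\delta\ne0$}.
$$
The sum $g=p_r+p_s$ is constant on the positions. The least and greatest values of $p_r$ are $\max\{l_r,g-u_s\}$ and $\min\{u_r,g-l_s\}$, and these are the same for the primed pair. Since $\delta\ne0$, it follows that
\begin{equation}\label{e:swap}
(l_r',u_r',l_s',u_s')=(g-u_s,\ g-l_s,\ g-u_r,\ g-l_r),\qquad 2g=l_r+u_r+l_s+u_s.
\end{equation}
The last equation says that $2k=D$, and (\ref{e:swap}) is a restatement of (b).

Conversely, assume (\ref{e:swap}). Then the positions agree and (\ref{e:alpha}) holds. For $|p|=k-1$, passing to the primed pair permutes the numbers $p_r-l_r+1$, $u_r-p_r$, $p_s-l_s+1$, $u_s-p_s$. So the off-diagonal entries agree. For a position $p$ put
$$
(i_1,j_1)=(p_r-l_r,u_r-p_r),\qquad(i_2,j_2)=(u_s-p_s,p_s-l_s).
$$
Then $j_1-i_1=j_2-i_2$. By (\ref{e:gamma}) the diagonal entry at $w_p$ is $Q^k(Q-1)^{-2}$ times
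\begin{multline*}
(1-Q^{-i_1})(Q^{j_1+1}-1)+(Q^{j_2}-1)(Q-Q^{-i_2})\\
=Q^{j_1+1}+Q^{j_2+1}+Q^{-i_1}+Q^{-i_2}-(Q+1)(1+Q^{j_1-i_1}).
\end{multline*}
Passing to the primed pair interchanges $(i_1,j_1)$ and $(i_2,j_2)$. So the diagonal entries agree as well.
\end{proof}

\begin{thm}\label{thm:T}
Suppose that $\Fl$ is any flag of $\Omega$ and $0\le k\le D/2$. Then the following statements hold:
\begin{enumerate}
\item The map $(l,u)\mapsto V_k(l,u)$ induces a bijection from $\P(k)/{\sim}$ to the set of isomorphism classes of irreducible $\T_k(\Fl)$-modules.
\item The multiplicity of $V_k(l,u)$ in $\C^{\L_k(\Omega)}$ is $\sum_{(l',u')\sim(l,u)}m(l',u')$.
\item Let $d(l,u)$ be the coefficient of $z^{k}$ in $\prod_{r=1}^N(z^{l_r}+z^{l_r+1}+\cdots+z^{u_r})$. Then
$$
\T_k(\Fl)\cong\bigoplus_{(l,u)\in\P(k)/\sim}\End(\C^{d(l,u)}).
$$
\end{enumerate}
\end{thm}
\begin{proof}
The algebra $\T_k(\Fl)$ is closed under $\dagger$, hence semisimple, and it acts faithfully on $\C^{\L_k(\Omega)}$. Now combine (\ref{e:level}), Lemma \ref{lem:level}(i) and Proposition \ref{prop:iso}.
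\end{proof}

\begin{exam}
Let $N=2$ and $\dim x_1=k$. Write $l=(j,h+i)$ and $u=(k-h-j,D-k-i)$. Then $\P(k)$ is the set of triples $(h,i,j)$ used in \cite{Huang}, and Theorem \ref{thm:T} becomes the decomposition in \cite[Section 16]{Huang}.
\end{exam}

\begin{exam}
Let $\Fl$ be a full flag. Then $(h_0,\ldots,h_D)$ is an arbitrary Motzkin path, with $j=|l|$ down steps, and $d(l,u)=\binom{D-2j}{k-j}$. Distinct pairs with $j<k$ are inequivalent. The classes with $j=k$ correspond to the possible vectors $l$, which are the ballot sequences with $k$ ones. Hence
$$
\dim\T_k(\Fl)=\binom Dk-\binom D{k-1}+\sum_{j=0}^{k-1}\frac1{j+1}\binom{2j}j\binom D{2j}\binom{D-2j}{k-j}^2.
$$
\end{exam}

\section{Complementary base subspaces and the bilinear forms graphs}\label{s:bil}

Let $\Omega=X\oplus Y$ with $\dim X=a$ and $\dim Y=b$. The vertices of $J_q(D,a)$ that meet $Y$ trivially are the graphs of the maps $f\in\Hom(X,Y)$. They induce the {\it bilinear forms graph}, in which $f,f'$ are adjacent when $\rk(f-f')=1$. The graph of $f$ is at distance $\rk f$ from $X$.

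Put $V=\C^{\Hom(X,Y)}$, write $\langle f\rangle$ for its basis vectors, and let $E_i^*$ be the projection onto the span of the maps of rank $i$. Define
$$
B\langle f\rangle=\sum_{v\in Y,\ \xi\in X^*}\langle f+v\otimes\xi\rangle,\qquad B^*=\sum_iQ^{-i}E_i^*.
$$
The adjacency operator is $(B-Q^a-Q^b+1)/(Q-1)$. So the Terwilliger algebra $\T$ of the bilinear forms graph with respect to $0$ is generated by $B$ and $B^*$. Write $B=B_++B_0+B_-$, where the summands change the rank by $1,0,-1$. They lie in $\T$. The next lemma is known; compare \cite{IT}.

\begin{lem}\label{lem:Serre}
\begin{enumerate}
\item For $g\in\Hom(Y,X)$, the vector $\hat g=\sum_f\psi(\tr gf)\langle f\rangle$ satisfies $B\hat g=Q^{a+b-\rk g}\hat g$.
\item $B^3B^*-[3]_qB^2B^*B+[3]_qBB^*B^2-B^*B^3=0$.
\item On an irreducible $\T$-module, the ratio of the traces of $B$ and $(B^*)^{-1}$ is an integral power of $Q$.
\end{enumerate}
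\end{lem}
\begin{proof}
(i): The eigenvalue is $\sum_{v,\xi}\psi(-\xi(gv))=Q^a|\ker g|$.

(ii): In the same way $Q^{a+b}B^*\hat g$ is the sum of the vectors $\widehat{g+u\otimes\eta}$ over $u\in X$ and $\eta\in Y^*$. So $B^*$ maps the $\theta$-eigenspace of $B$ into the sum of the eigenspaces for $\theta$, $Q\theta$ and $Q^{-1}\theta$. Since $[3]_q=Q+1+Q^{-1}$, (ii) follows.

(iii): By the above, $B,B^*$ act on the module as a tridiagonal pair. By irreducibility, the eigenvalues of each are consecutive powers of $Q$. The two members of a tridiagonal pair have the same sequence of eigenspace dimensions, and this sequence is symmetric \cite[Lemma 4.5 and Corollary 5.7]{ITT}. This gives (iii).
\end{proof}

We need the representation theory of $G_n={\rm GL}_n(\F)$; see \cite[Chapter III]{Zel}. Let $\circ$ denote parabolic induction and $1_n$ the trivial representation. Let $\chi_\lambda$ be the unipotent representation indexed by the partition $\lambda$, with $\chi_{(n)}=1_n$. Call an irreducible representation $\rho$ of $G_s$ {\it reduced} if $1_1$ is not in its cuspidal support, and write $|\rho|=s$. Reduced representations exist for all $s\ge0$, except when $s=1$ and $Q=2$. The irreducible representations of $G_n$, each listed once, are $[\rho,\lambda]=\rho\circ\chi_\lambda$ with $\rho$ reduced and $|\rho|+|\lambda|=n$. Pieri's rule states that
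\begin{equation}\label{e:Pieri}
[\rho,\nu]\circ1_m=\bigoplus_\lambda\,[\rho,\lambda],
\end{equation}
where $\lambda$ runs over the partitions with $|\lambda|=|\nu|+m$ and $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$.

The action of $G_a\times G_b$ on $V$ commutes with $\T$. Its decomposition is a known case of the Howe correspondence (see \cite{GH}), which we recall. The maps of rank $i$ with a given kernel and image span the regular representation $\bigoplus_\sigma\sigma^*\otimes\sigma$ of $G_i\times G_i$. Let $V_\sigma$ be the sum of the $\sigma$-components over all kernels and images. Then we have the orthogonal decomposition
\begin{equation}\label{e:Vsigma}
E_i^*V=\bigoplus_{\sigma\in{\rm Irr}\,G_i}V_\sigma,\qquad V_\sigma\cong(\sigma\circ1_{a-i})^*\otimes(\sigma\circ1_{b-i}).
\end{equation}

\begin{defn}\label{defn:type}
Let $\rho$ be reduced, and let $\lambda,\mu$ be partitions of $a-|\rho|$ and $b-|\rho|$. Put
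$$
\nu^-_i=\max\{\lambda_{i+1},\mu_{i+1}\},\qquad\nu_i^+=\min\{\lambda_i,\mu_i\}\qquad(i\ge1).
$$
Call $(\rho,\lambda,\mu)$ {\it admissible} if $\nu^-\le\nu^+$. Its {\it type} is then the pair $(r,S)$, where
$$
r=|\rho|+|\nu^-|,\qquad S=\{Q^{j-i}\,|\,i\ge1,\ \nu_i^-<j\le\nu_i^+\}.
$$
We also put $C=Q^{a+b-2r-|S|}$.
\end{defn}

By (\ref{e:Pieri}) and (\ref{e:Vsigma}),
\begin{equation}\label{e:Howe}
V\cong\bigoplus_{(\rho,\lambda,\mu)\ {\rm admissible}}[\rho,\lambda]^*\otimes[\rho,\mu]\otimes M(\rho,\lambda,\mu).
\end{equation}
The multiplicity space $M(\rho,\lambda,\mu)$ is a $\T$-module. It has an orthonormal basis with one vector, coming from $V_{[\rho,\nu]}$, for each $\nu$ with $\nu^-\le\nu\le\nu^+$.

From now on $x,y,z$ denote numbers. Give the cell $(i,j)$ of a partition the {\it weight} $Q^{j-i}$. A {\it string} of $S$ is a maximal subset of the form $\{x,Qx,\ldots,Q^{n-1}x\}$. Since $\nu^+_{i+1}\le\nu_i^-$, the strings of $S$ correspond to the nonempty rows of $\nu^+/\nu^-$. Call $J\subseteq S$ an {\it ideal} if it meets each string in an initial segment. Sending $\nu$ to the set of weights of $\nu/\nu^-$ is a bijection onto the ideals. We write $e_J$ for the corresponding basis vector; it has rank $r+|J|$. Since $|\lambda|+|\mu|=|\nu^+|+|\nu^-|+\max\{\lambda_1,\mu_1\}$, we have
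\begin{equation}\label{e:C}
C=Q^{\max\{\lambda_1,\mu_1\}},\qquad x\le C/Q\quad\hbox{for all $x\in S$}.
\end{equation}

\begin{lem}\label{lem:box}
The vector $B_-e_{J'}$ is a linear combination of the $e_J$ with $J\subset J'$ and $|J|=|J'|-1$.
\end{lem}
\begin{proof}
Let $\sigma'\in{\rm Irr}\,G_{i+1}$ and $I\in\L_{i+1}(Y)$. The part of $V_{\sigma'}$ supported on the maps with image $I$ is $\sigma'$-isotypic under ${\rm GL}(I)$. If $\rk(f+v\otimes\xi)<\rk f$, then $v\in\im f$. So $B_-$ maps this part ${\rm GL}(I)$-equivariantly into $E_i^*\C^{\Hom(X,I)}$. By (\ref{e:Vsigma}) with $I$ in place of $Y$, the component of the latter space in $V_\sigma$ is a multiple of $\sigma\circ1_1$ under ${\rm GL}(I)$. Hence $B_-V_{\sigma'}$ is orthogonal to $V_\sigma$ unless $\sigma'$ occurs in $\sigma\circ1_1$. Now apply (\ref{e:Pieri}).
\end{proof}

\begin{prop}\label{prop:flat}
On $M(\rho,\lambda,\mu)$ we have $B_0e_J=Q^{r+|J|}\theta_Je_J$, where
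\begin{equation}\label{e:theta}
\theta_J=C+(Q-1)\Big(\sum_{x\in S\setminus J}x-Q^{-1}\sum_{x\in J}x\Big).
\end{equation}
\end{prop}
\begin{proof}
Let $\zeta_n\in\C[G_n]$ be $Q^{-n}$ times the sum of the group elements $1+u\otimes\xi$ over all $u\in\F^n$ and $\xi\in(\F^n)^*$ with $\xi(u)\ne-1$. It is central and invariant under inversion. So it acts by the same scalar on an irreducible representation $\pi$ and on $\pi^*$. Write this scalar as $1+Q^{-1}(Q-1)^2\omega(\pi)$.

Let $\rk f=i$. If $v\notin\im f$ and $\xi|_{\ker f}\ne0$, then $f+v\otimes\xi$ has rank $i+1$. If exactly one of these two conditions holds, it has rank $i$. Thus $B_0=B_1+B_2+B_3$, where $B_1$ collects the terms with $v\in\im f$ and $\xi|_{\ker f}\ne0$, where $B_2$ collects those with $v\notin\im f$ and $\xi|_{\ker f}=0$, and where $B_3$ collects those of rank $i$ with $v\in\im f$ and $\xi|_{\ker f}=0$. The operator $B_3$ acts on the isomorphism $X/\ker f\to\im f$ by $Q^i\zeta_i$.

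Fix $v\in\im f$ and $\xi$, and count the $u\in X$ with $fu=v$ and $\xi(u)\ne-1$. If $\xi|_{\ker f}\ne0$, there are $Q^{a-i}(1-Q^{-1})$ of them. If $\xi|_{\ker f}=0$, there are $Q^{a-i}$ or none, according as $f+v\otimes\xi$ has rank $i$ or not. This count and its transpose give, on $E_i^*V$,
$$
Q^i\zeta_a=B_3+(1-Q^{-1})B_1,\qquad Q^i\zeta_b=B_3+(1-Q^{-1})B_2,
$$
where $\zeta_a$ acts through $X$ and $\zeta_b$ through $Y$. Hence $B_0$ acts on the basis vector indexed by $\nu$, of rank $i$, by the scalar
\begin{equation}\label{e:B0}
Q^i\Big(1+(Q-1)\big(\omega[\rho,\lambda]+\omega[\rho,\mu]-(1+Q^{-1})\,\omega[\rho,\nu]\big)\Big).
\end{equation}

This holds for all $a,b\ge0$, and we use a special case to find $\omega$. Given $\rho$ and $\mu$, take $\lambda=(n,\mu_1,\mu_2,\ldots)$ with $n\ge\mu_1$, so that $a=b+n$. Then $\nu^-=\nu^+=\mu$, so $[\rho,\lambda]^*\otimes[\rho,\mu]$ occurs only in $E_b^*V$. The span of the $\hat g$ with $\rk g=i$ is the permutation module on the maps $Y\to X$ of rank $i$. By (\ref{e:Vsigma}), after replacing $\sigma$ by $\sigma^*$, it is isomorphic to $E_i^*V$. So Lemma \ref{lem:Serre}(i) shows that $B_0=B=Q^a$ on $M(\rho,\lambda,\mu)$. Comparing with (\ref{e:B0}) gives
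$$
\omega[\rho,\lambda]=1+Q+\cdots+Q^{n-1}+Q^{-1}\omega[\rho,\mu].
$$
The case $n=0$, $\mu=\emptyset$ gives $\omega[\rho,\emptyset]=0$. By induction on the number of rows, $\omega[\rho,\lambda]$ is the sum $\omega(\lambda)$ of the weights of the cells of $\lambda$.

Return to a general admissible triple. We have $\lambda\cap\mu=\nu^+$, and deleting the first row of $\lambda\cup\mu$ leaves $\nu^-$. So by (\ref{e:C}),
$$
\omega(\lambda)+\omega(\mu)=\omega(\nu^+)+Q^{-1}\omega(\nu^-)+\frac{C-1}{Q-1}.
$$
Substituting this into (\ref{e:B0}) gives (\ref{e:theta}).
\end{proof}

\section{The irreducible modules of the Terwilliger algebra of a bilinear forms graph}\label{s:irr}

Fix an admissible triple of type $(r,S)$ and put $M=M(\rho,\lambda,\mu)$. We write $J+x$ and $J-x$ for adding and removing an element. An {\it edge} is a pair $(J,x)$ such that $x\notin J$ and both $J$ and $J+x$ are ideals. The ideals and edges form a grid, namely a product of paths with one path for each string. Let $\beta(J,x)$ be the coefficient of $e_{J+x}$ in $Be_J$. Since $B$ is self-adjoint, Lemma \ref{lem:box} and Proposition \ref{prop:flat} show that these numbers and their conjugates are its only possibly nonzero off-diagonal entries.

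Put $\kappa=Q-Q^{-1}$. By (\ref{e:theta}) we have $\theta_{J+x}=\theta_J-\kappa x$. Distinct finite sets of powers of $Q$ have distinct sums. Hence the $\theta_J$ are distinct, and $B^*B_0$ has simple spectrum on $M$.

For a function $\phi$ on the edges define
$$
\partial\phi(J)=\sum_y\phi(J,y)-Q\sum_x\phi(J-x,x),
$$
where the sums run over the edges at $J$.

\begin{lem}\label{lem:rel}
Suppose that $(J,x)$ and $(J,y)$ are distinct edges. Then $Qx-y$ and $x-Qy$ are nonzero with the same sign, and
\begin{align}
(Qx-y)\,\beta(J,x)\,\beta(J+x,y)&=(x-Qy)\,\beta(J,y)\,\beta(J+y,x),\label{e:sq1}\\
\beta(J+x,y)\,\overline{\beta(J+y,x)}&=Q\,\beta(J,y)\,\overline{\beta(J,x)}.\label{e:sq2}
\end{align}
Moreover, for every edge $(J,x)$ with $\beta(J,x)\ne0$, the function $\phi=|\beta|^2$ satisfies
\begin{equation}\label{e:div}
Q^{-2}\partial\phi(J+x)-\partial\phi(J)=(Q-1)\,Q^{2(r+|J|)}\,\kappa x\,(Qx-\theta_J).
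\end{equation}
\end{lem}
\begin{proof}
The numbers $x,y$ lie in different strings, so $x/y\ge Q^2$ or $x/y\le Q^{-2}$. This gives the first claim.

Substitute $B=B_++B_0+B_-$ into Lemma \ref{lem:Serre}(ii). A product that passes through the ranks $i_0,i_1,i_2,i_3$ gets the coefficient $Q^{-i_0}-[3]_qQ^{-i_1}+[3]_qQ^{-i_2}-Q^{-i_3}$. Put $G=B_-B_+-QB_+B_-$. The parts that raise the rank by $2$, $0$ and $1$ give
\begin{gather*}
QB_+^2B_0-(1+Q^{-1})B_+B_0B_++Q^{-2}B_0B_+^2=0,\\
B_0G=GB_0,\\
B_+B_0^2-(Q+Q^{-1})B_0B_+B_0+B_0^2B_+=(Q+1)(Q^{-2}GB_+-B_+G).
\end{gather*}
The entry of the first equation from $e_J$ to $e_{J+x+y}$ gives (\ref{e:sq1}). By the second equation $G$ commutes with $B^*B_0$, so $G$ is diagonal on $M$. The vanishing of its entry from $e_{J+x}$ to $e_{J+y}$ is (\ref{e:sq2}). Its diagonal entry at $e_J$ is $\partial\phi(J)$. The entry of the third equation from $e_J$ to $e_{J+x}$, divided by $(Q+1)\beta(J,x)$, is (\ref{e:div}).
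\end{proof}

\begin{prop}\label{prop:irr}
All $\beta(J,x)$ are nonzero, and the $\T$-module $M$ is irreducible.
\end{prop}
\begin{proof}
Call an edge {\it live} if $\beta\ne0$ on it. Since $B^*B_0$ has simple spectrum, each connected component of the graph of live edges spans an irreducible submodule.

By (\ref{e:sq1}) and (\ref{e:sq2}), if two adjacent edges of a square of the grid are live, then so are all four. For an ideal $J$ and a coordinate direction, consider the interval of values of that coordinate reachable from $J$ by live edges in that direction. By the property of squares, this interval does not change when $J$ moves along a live edge. So every component is a product of intervals. That is, it has the form $\{J\,|\,J_0\subseteq J\subseteq J_1\}$ for ideals $J_0\subseteq J_1$.

Fix a component and put
$$
C'=C+(Q-1)\Big(\sum_{x\in S\setminus J_1}x-Q^{-1}\sum_{x\in J_0}x\Big).
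$$
For $J$ in the component, $\theta_J-C'$ is a sum with one term for each string $\{x,\ldots,Q^{n-1}x\}$ of $J_1\setminus J_0$. If $J$ contains $j$ elements of that string, the term is $x(Q^n+Q^{-1}-Q^j-Q^{j-1})$. Summing geometric series shows that
$$
\sum_{j=0}^nQ^j(Q^n+Q^{-1}-Q^j-Q^{j-1})=0.
$$
Hence $\sum_JQ^{r+|J|}\theta_J=C'\sum_JQ^{r+|J|}$, with both sums over the component. By Lemma \ref{lem:Serre}(iii), $C'$ is a power of $Q$.

By (\ref{e:C}) we have $(Q-1)\sum_{x\in S}x<C$. Therefore $C/Q\le C-C/Q<C'<2C\le QC$, and so $C'=C$. By the uniqueness of sums of distinct powers of $Q$, this means that $S\setminus J_1=Q^{-1}J_0$. If $J_0$ had a least element $x$, then $x$ would begin a string of $S$, and $Q^{-1}x\notin S$. So $J_0=\emptyset$ and $J_1=S$. Thus each of the intervals above is a whole path, and all edges are live.
\end{proof}

\begin{defn}
For an edge $(J,y)$ define
\begin{equation}\label{e:gammaJ}
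\gamma(J,y)=Q^{2(r+|J|)}(Q-1)^2\,y\,(C-y)\prod_{x\in J}\frac{y-Q^{-1}x}{y-x}\prod_{x\in S\setminus(J+y)}\frac{y-Qx}{y-x}.
\end{equation}
Every factor is positive, by (\ref{e:C}) and because $Qy\notin J$ and $Q^{-1}y\notin S\setminus J$.
\end{defn}

The rational function in the next proof is suggested by the Gelfand--Tsetlin formulas for Yangians \cite{NT}, although we use no result from there.

\begin{prop}\label{prop:entries}
After multiplying the $e_J$ by scalars of modulus one, we have $\beta(J,y)=\sqrt{\gamma(J,y)}$ for every edge $(J,y)$.
\end{prop}
\begin{proof}
By (\ref{e:sq1}), the argument of the product of the $\beta$'s along an increasing path from $\emptyset$ to $J$ does not depend on the path. So we may assume that all $\beta(J,y)>0$. Equations (\ref{e:sq1}), (\ref{e:sq2}) and (\ref{e:gammaJ}) give
$$
\frac{\beta(J+x,y)^2}{\beta(J,y)^2}=Q\,\frac{Qy-x}{y-Qx}=\frac{\gamma(J+x,y)}{\gamma(J,y)}.
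$$
Hence there are real numbers $\delta_y$, $y\in S$, such that $\phi=\beta^2-\gamma$ satisfies $\phi(J,y)=\delta_y\gamma(J,y)$. We must show that all $\delta_y$ vanish.

We first check that $\gamma$ satisfies (\ref{e:div}). Put
$$
\Psi_J(z)=\prod_{x\in J}\frac{z-Q^{-1}x}{z-x}\prod_{x\in S\setminus J}\frac{z-Qx}{z-x}=1+c_1z^{-1}+c_2z^{-2}+\cdots,
$$
and note that $c_1=C-\theta_J$. The products telescope along the strings. So the poles of $\Psi_J$ are simple, and they lie at elements that can be added to or removed from $J$. The residue of $(Q-1)Q^{2(r+|J|)}(z-C)\Psi_J(z)$ is $\gamma(J,y)$ at an addable $y$, and $-Q\gamma(J-x,x)$ at a removable $x$. Summing the residues gives
$$
\partial\gamma(J)=(Q-1)Q^{2(r+|J|)}(c_2-Cc_1).
$$
Replacing $J$ by $J+x$ multiplies $\Psi_J$ by
$$
\frac{z-Q^{-1}x}{z-Qx}=1+\kappa xz^{-1}+Q\kappa x^2z^{-2}+\cdots.
$$
This increases $c_2-Cc_1$ by $\kappa x(c_1+Qx-C)=\kappa x(Qx-\theta_J)$. So $\gamma$ satisfies (\ref{e:div}).

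By Proposition \ref{prop:irr}, $\beta^2$ also satisfies (\ref{e:div}) on every edge. Hence $Q^{-2|J|}\partial\phi(J)$ is independent of $J$. On the other hand $\sum_JQ^{-|J|}\partial\phi(J)=0$, because the two contributions of each edge cancel. So $\partial\phi=0$.

Now let $J$ be an ideal that minimizes $\sum_{x\in J}\delta_x$. Then $\delta_y\ge0$ for addable $y$, and $\delta_x\le0$ for removable $x$. So every term of $\partial\phi(J)$ is nonnegative, and hence zero. Thus all neighbors of $J$ are minimizers too. The grid is connected, so every ideal is a minimizer and all $\delta_y=0$.
\end{proof}

\begin{thm}\label{thm:bil}
Let $\T$ be the Terwilliger algebra of the bilinear forms graph on $\Hom(\F^a,\F^b)$, and let $\mathbf S(a,b)$ be the set of types of admissible triples. Then the following statements hold:
\begin{enumerate}
\item For each $(r,S)\in\mathbf S(a,b)$ there is an irreducible $\T$-module $M_{r,S}$ with a basis $\{e_J\}$ indexed by the ideals of $S$, such that $B^*e_J=Q^{-r-|J|}e_J$ and
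$$
Be_J=\sum_y\sqrt{\gamma(J,y)}\,e_{J+y}+Q^{r+|J|}\theta_J\,e_J+\sum_x\sqrt{\gamma(J-x,x)}\,e_{J-x}.
$$
Here $\theta_J$ and $\gamma$ are given by {\rm(\ref{e:theta})} and {\rm(\ref{e:gammaJ})}.
\item Every irreducible $\T$-module is isomorphic to exactly one $M_{r,S}$.
\item The multiplicity of $M_{r,S}$ in $V$ is the sum of $\dim[\rho,\lambda]\cdot\dim[\rho,\mu]$ over the admissible triples of type $(r,S)$.
\item Let $d(S)=\prod_i(d_i+1)$, where $d_1,d_2,\ldots$ are the sizes of the strings of $S$. Then
$$
\T\cong\bigoplus_{(r,S)\in\mathbf S(a,b)}\End(\C^{d(S)}).
$$
Up to isomorphism this algebra is the same for all $Q\ge3$.
\end{enumerate}
\end{thm}
\begin{proof}
(i): By Propositions \ref{prop:flat}, \ref{prop:irr} and \ref{prop:entries}, every module $M(\rho,\lambda,\mu)$ of type $(r,S)$ is irreducible and has this form.

(ii), (iii): The algebra $\T$ is semisimple and acts faithfully on $V$. In view of (\ref{e:Howe}), it remains to recover $(r,S)$ from $M_{r,S}$. The eigenvalues of $B^*$ determine $r$ and $|S|$, and hence $C$. The eigenvalue of $B^*B_0$ on the line $E_r^*M_{r,S}$ is $C+(Q-1)\sum_{x\in S}x$, and this determines $S$.

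(iv): The decomposition follows from (i) and (ii). For $Q\ge3$ reduced representations exist for every value of $|\rho|$, so the integers $r$ and the sets of exponents of $S$ that occur do not depend on $Q$.
\end{proof}

\begin{exam}
Let $3\le a<b$. There are four modules with endpoint $r=1$, the first of which is absent when $Q=2$. The last column is the eigenvalue of the local graph on $e_\emptyset$.
$$
\begin{array}{c|c|c|c|c}
|\rho|&\lambda&\mu&S&\hbox{local eigenvalue}\\\hline
1&(a-1)&(b-1)&\{1,Q,\ldots,Q^{a-2}\}&-1\\
0&(a)&(b-1,1)&\{Q,\ldots,Q^{a-1}\}&Q^a-Q-1\\
0&(a-1,1)&(b)&\{Q,\ldots,Q^{a-2}\}&Q^b-Q-1\\
0&(a-1,1)&(b-1,1)&\{Q^{-1}\}\cup\{Q,\ldots,Q^{a-2}\}&-Q
\end{array}
$$
These are the modules studied in \cite{HI,TWi}. In general $M_{r,S}$ is thin exactly when $S$ has at most one string. At the other extreme, $\lambda=\mu=(n,n-1,\ldots,1)$ gives an irreducible module of dimension $2^n$ whose subconstituents have dimensions $\binom n0,\ldots,\binom nn$.
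\end{exam}

\end{document}
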